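# Rigidity of closed hypersurfaces with $R>K$, without integral formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Shen proved that two isometric compact star-shaped $C^2$ hypersurfaces in Euclidean space, hyperbolic space or a hemisphere are congruent if their normalized scalar curvature exceeds the ambient curvature. We give an elementary proof. For surfaces it is one application of the second derivative test. In higher dimensions it is one application of the rank theorem. Star-shapedness is not needed.

## 1. Introduction

Let $N$ be the simply connected space form of dimension $n+1\ge3$ and curvature $K\in\{-1,0,1\}$.

**Theorem.** *Let $M$ be a closed connected $n$-manifold. Let $X,\tilde X:M\to N$ be $C^2$ immersions that induce the same metric $g$, with normalized scalar curvature $R>K$. If $K=1$, assume that each image lies in some open hemisphere. Then $X$ and $\tilde X$ differ by an isometry of $N$.*

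The theorem of Guan and Shen [9] is the case in which both hypersurfaces are star-shaped. As in [9], we have identified the two hypersurfaces through the isometry. This loses nothing, since an isometry between $C^1$ metrics is $C^2$ [3, 14].

**Previous proofs.** For surfaces in $\mathbb R^3$ this is Cohn-Vossen's theorem [5], and the standard short proof is by Herglotz's integral formula [10]. Guan and Shen extend that proof. They derive four integral formulas from the Codazzi equation, pass to $C^2$ hypersurfaces by approximating with pairs that are no longer isometric, and apply Gårding's inequality. Star-shapedness gives their integrand a sign. The later proofs of congruence of convex surfaces in [11, 12] also use the Codazzi equation and integration by parts. Convex surfaces with no smoothness are covered by the much harder theorem of Pogorelov [13].

For *smooth* hypersurfaces, rigidity without star-shapedness is known. For convex ones see do Carmo and Warner [6]. For $n\ge3$ ($n\ge4$ if $K=1$), Sacksteder's theorem [15] says that a compact hypersurface is rigid if its totally geodesic points do not disconnect it. Its short proof in [7] transports the second fundamental form along the leaves of its kernel by a differential equation, and so uses more than two derivatives of the immersion.

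**What is new.** The contribution is the proof. It never differentiates the second fundamental form, so it works directly in class $C^2$. It uses no integral formula, Codazzi equation, Gårding inequality or strong maximum principle, and it quotes no rigidity theorem.

- For $n=2$, fix a point $q$. We maximize the difference of the squared chord lengths from $q$ on the two surfaces, divided by the height over one tangent plane at $q$. The second derivative test rules out a positive maximum. To my knowledge this argument is new, even in $\mathbb R^3$. The idea of comparing distances from a movable origin is due to Alexandrov and Sen'kin [1, 16]; see also [2, Lemma 1].
- For $n\ge3$, we show that every nonzero level set of the continuous function $\sigma_2(\tilde A-A)/\sigma_2(A)$ is a union of open geodesic segments of $N$. Here $A,\tilde A$ are the shape operators. Such a level set is compact, so it must be empty. The strategy is Sacksteder's, and it uses the Beez–Killing argument and the flatness of the fibres of the Gauss map [4, 8], both proved below. The conserved ratio replaces the differential equation along the leaves.

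## 2. Notation and textbook facts

If $K=0$, let $N=E=\mathbb R^{n+1}$. If $K=\pm1$, let $E=\mathbb R^{n+2}$ with the Euclidean or Lorentz product, and let $N$ be the sphere or the upper sheet of the hyperboloid $\langle x,x\rangle=K$. Write $|v|^2=\langle v,v\rangle$. A tilde marks objects belonging to $\tilde X$.

Let $\nu$ be a unit normal of $X$ in $N$; it is of class $C^1$. The shape operator $A$ and the second fundamental form $h=g(A\cdot,\cdot)$ satisfy
$$d\nu=dX\circ A,\qquad \nabla^2X=-KgX-h\nu. \tag{1}$$

**The hypothesis.** Let $\sigma_2$ be the second elementary symmetric function of the eigenvalues. The condition $R>K$ means that
$$2\sigma_2(A)=(\operatorname{tr}A)^2-\operatorname{tr}A^2=n(n-1)(R-K)>0 .$$
So $\operatorname{tr}A$ never vanishes, and we choose $\nu$ globally so that $\operatorname{tr}A>0$. Also $\operatorname{rank}A\ge2$, and where the rank is $2$, both nonzero eigenvalues are positive. We choose $\tilde\nu$ in the same way.

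**The Theorema Egregium.** For all tangent vectors $v,w$,
$$Av\wedge Aw=\tilde Av\wedge\tilde Aw. \tag{2}$$
We recall why this holds in class $C^2$. The coordinate identity
$$\langle X_{ik},X_{jl}\rangle-\langle X_{il},X_{jk}\rangle=\partial_l\langle X_{ik},X_j\rangle-\partial_k\langle X_{il},X_j\rangle$$
holds for all smooth maps into $E$, hence in the sense of distributions for $C^2$ maps. The products on the right are Christoffel symbols of $g$. By (1), the left side is $h_{ik}h_{jl}-h_{il}h_{jk}$ plus terms determined by $g$. This gives (2).

**It suffices to prove $A=\tilde A$.** At each point of $M$, let $Q$ be the linear isometry of $E$ with $Q\,dX=d\tilde X$, $Q\nu=\tilde\nu$ and, if $K\ne0$, $QX=\tilde X$. It is a $C^1$ function on $M$. Differentiating these relations and using (1), we get
$$\partial_vQ=0\quad\text{whenever}\quad Av=\tilde Av. \tag{3}$$
So if $A=\tilde A$ everywhere, then $Q$ is constant. Hence $\tilde X=QX+b$ for a constant $b$, which is zero if $K\neq0$, and the theorem follows.

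## 3. Proof for $n=2$

Here $A$ and $\tilde A$ are positive definite, and $\det A=\det\tilde A$. On a first reading one may take $K=0$.

**Step 1: convexity.** For $p\ne q$,
$$\langle X(q)-X(p),\nu(q)\rangle>0,\qquad \langle\nu(p),\nu(q)\rangle\le1, \tag{4}$$
and likewise for $\tilde X$.

The first inequality is Hadamard's theorem that the surface lies strictly on one side of each tangent plane. We recall the proof. If $K=0$, then $\nu:M\to S^2$ is a covering, hence a bijection. So a height function has just two critical points, its maximum and its minimum, and the claim follows. If $K=\pm1$, project the hemisphere or the hyperboloid centrally into $\mathbb R^3$. This diffeomorphism takes totally geodesic planes to planes. It therefore preserves definiteness of the second fundamental form, and the Euclidean case applies.

The second inequality is Cauchy–Schwarz unless $K=-1$. In that case, by the first inequality, $\nu(p)-\nu(q)$ has positive product with $X(p)$ and negative product with $X(q)$. So it is orthogonal to a convex combination of them, which is timelike. Hence $|\nu(p)-\nu(q)|^2\ge0$, as required.

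**Step 2: Darboux's identities.** Fix $q\in M$, and put $o=X(q)$ and $e=\nu(q)$. The height $z=\langle o-X,e\rangle$ is positive on $M\setminus\{q\}$. For $t\ge0$ let
$$Y=X-o-te,\qquad f_t=\tfrac12\big(|Y|^2-t^2\big)=\tfrac12|X-o|^2+tz,\qquad u_t=\langle Y,\nu\rangle .$$
We have $df_t=\langle Y,dX\rangle$. If $K\ne0$, we also have $\langle Y,X\rangle=f_t$. So in all cases $Y=dX(\nabla f_t)+u_t\nu+Kf_tX$. Taking the square of this vector, and computing the Hessian of $f_t$ from (1), we obtain
$$u_t^2=t^2+2f_t-Kf_t^2-|\nabla f_t|^2,\qquad u_th=(1-Kf_t)g-\nabla^2f_t. \tag{5}$$
Moreover, (4) gives
$$u_t=\langle X-o,\nu\rangle-t\langle e,\nu\rangle>-t\qquad\text{on }M\setminus\{q\}. \tag{6}$$
For the second surface we need only $t=0$. That is, we apply (5) and (6) to
$$\tilde f_0=\tfrac12|\tilde X-\tilde X(q)|^2,\qquad \tilde u_0=\langle\tilde X-\tilde X(q),\tilde\nu\rangle .$$

**Step 3: the second derivative test.** We claim that $\tilde f_0\le f_0$.

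At $q$, the functions $f_0$, $\tilde f_0$ and $z$ vanish together with their gradients. Their Hessians there are $g$, $g$ and $h>0$. By Taylor's formula, the quotient
$$\frac{\tilde f_0-f_0}{z}$$
tends to $0$ at $q$. If the claim fails, the quotient therefore attains a positive maximum $t$ at some point $p\ne q$.

Then $f_t=f_0+tz\ge\tilde f_0$ on $M$, with equality at $p$. So at $p$ the two functions have the same value and gradient, and $\nabla^2f_t\ge\nabla^2\tilde f_0$. By (5), at $p$,
$$u_t^2=\tilde u_0^2+t^2,\qquad u_th\le\tilde u_0\tilde h .$$
The equation gives $|u_t|\ge t$, so $u_t>0$ by (6). Thus $0<u_tA\le\tilde u_0\tilde A$. Taking determinants gives $u_t^2\le\tilde u_0^2$, which contradicts the equation. This proves the claim.

Exchanging the two surfaces gives $f_0=\tilde f_0$. Now (5) and (6) with $t=0$ give $u_0=\tilde u_0>0$ and $u_0h=\tilde u_0\tilde h$ on $M\setminus\{q\}$. Hence $A=\tilde A$ there, and also at $q$ by continuity. $\square$

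## 4. Proof for $n\ge3$

Suppose that the open set $U=\{A\ne\tilde A\}$ is not empty. Consider the continuous function
$$\mu=\frac{\sigma_2(\tilde A-A)}{\sigma_2(A)}$$
on $M$. It vanishes outside $U$.

**Step 1: on $U$, the rank of $A$ is $2$ and $\mu\ne0$.** Since $\operatorname{rank}A\ge2$, we have $Av=0$ exactly when $Av\wedge Aw=0$ for all $w$. The same holds for $\tilde A$. By (2), the symmetric operators $A$ and $\tilde A$ have the same kernel, and hence the same image $P$. The map $B=\tilde AA^{-1}:P\to P$ satisfies
$$Bx\wedge By=x\wedge y\qquad(x,y\in P).$$

If $\dim P\ge3$, then $B$ preserves every plane, hence every line, and so $B=\pm I$. Since $A$ and $\tilde A$ have positive trace, $B=I$.

So on $U$ we have $\dim P=2$, $\det B=1$ and $B\ne I$. Also $B$ is diagonalizable, because $A$ and $\tilde A$ are positive definite on $P$. Therefore $1$ is not an eigenvalue of $B$, and $\mu=\det(B-I)\ne0$.

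**Step 2: through each point of $U$ passes a geodesic segment of $N$ on which $\mu$ is constant.** On $U$ the $C^1$ map $\nu$ has constant rank $2$. By the rank theorem, each $p\in U$ is the origin of a box of $C^1$ coordinates $(s,y)\in\mathbb R^2\times\mathbb R^{n-2}$ in which $\nu$ depends only on $s$. The $y$-directions span $\ker A=\ker\tilde A$. By (3), $Q$ depends only on $s$. Hence so do $\tilde\nu=Q\nu$ and the derivatives $\nu_i=\partial\nu/\partial s_i$ and $\tilde\nu_i=\partial\tilde\nu/\partial s_i$.

By (1), the vectors $\nu_1,\nu_2$ form a basis of $dX(P)$, and $dX$ conjugates $B$ to the linear map $\nu_i\mapsto Q^{-1}\tilde\nu_i$. So $\mu=\det(B-I)$ is constant on the slice $\{s=0\}$.

Along this slice the three independent vectors $\nu,\nu_1,\nu_2$ are constant. They are tangent to $N$, and they are normal to the slice because $P\perp\ker A$. Thus $X$ immerses the slice into
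$$L=N\cap\big(X(p)+\{\nu,\nu_1,\nu_2\}^\perp\big),$$
which is a totally geodesic submanifold of dimension $n-2\ge1$. The slice has the same dimension, so its image contains a neighbourhood of $X(p)$ in $L$. In particular, it contains a geodesic segment of $N$ with midpoint $X(p)$.

**Step 3: the farthest point.** Let $c\ne0$ be a value of $\mu$. Then $Z=\{\mu=c\}$ is a nonempty compact subset of $U$. By Step 2, every point of $X(Z)$ is the midpoint of a geodesic segment contained in $X(Z)$.

Fix $a\in N$, taking the pole of the hemisphere containing $X(M)$ if $K=1$. Balls about $a$, of radius less than $\pi/2$ if $K=1$, are strictly convex. So a point of $X(Z)$ farthest from $a$ is not such a midpoint. This contradiction shows that $A=\tilde A$ on $M$, and completes the proof of the Theorem. $\square$
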